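\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Gromov hyperbolicity and the packing of Whitney balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 51F30.}

\begin{abstract}
If Whitney balls in a locally compact length space pack subexponentially, then the
quasihyperbolic metric is Gromov hyperbolic exactly when the Gehring--Hayman and ball
separation conditions hold. The growth assumption is sharp. For $\delta$--hyperbolic
domains in $\R^n$ both conditions hold with the constant $e^{C\delta n}$, which has the
optimal form, and in Hilbert space both can fail. A planar example shows that ball
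separation alone does not imply the Gehring--Hayman condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\R^n$ be a domain, and let $d(z)$ be the distance from $z$ to
$\partial\Omega$. The \emph{quasihyperbolic distance} of \cite{GP,GO} is
\[
k(x,y)=\inf_\gamma\int_\gamma\frac{ds}{d(z)},
\]
with $\gamma$ ranging over the rectifiable curves from $x$ to $y$ in $\Omega$. Minimizers
exist, and $[x,y]$ stands for any of them. One calls $(\Omega,k)$
\emph{$\delta$--hyperbolic} if each side of a geodesic triangle lies within $k$--distance
$\delta$ of the other two, and \emph{Gromov hyperbolic} if this holds for some $\delta$.
Bonk, Heinonen and Koskela \cite{BHK} and Balogh and Buckley \cite{BB} described this
property in terms of the inner metric of $\Omega$.

\begin{theorem}\label{known}
A domain $\Omega\subsetneq\R^n$ is Gromov hyperbolic in the metric $k$ if and only if it
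satisfies the Gehring--Hayman condition and the ball separation condition.
\end{theorem}

Both conditions compare a geodesic $[x,y]$ with an arbitrary curve $\alpha$ from $x$ to
$y$. The \emph{Gehring--Hayman condition} is the length estimate
\begin{equation}
\ell([x,y])\le C_{\rm gh}\,\ell(\alpha), \tag{GH}
\end{equation}
and the \emph{ball separation condition}, with balls taken in the inner metric, is
\begin{equation}
\alpha\cap B(z,C_{\rm bs}d(z))\ne\emptyset\qquad\text{for all } z\in[x,y]. \tag{BS}
\end{equation}

In every locally compact non--complete length space, (GH) and (BS) together imply
hyperbolicity \cite[Theorems 2.4 and 6.1]{BB}. The converse was proved in \cite{BB} under
a Poincar\'e type assumption. Koskela, Lammi and Manojlovi\'c \cite[Theorem 1.2]{KLM}
obtained it for bounded domains in Ahlfors regular, annularly quasiconvex length spaces.
The strongest later statement that we know of is in the preprint \cite{GHW} of Guo, Huang
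and Wang. It needs no measure and concerns domains in doubling length spaces. They show
that hyperbolicity implies (BS), and they assert that (BS) alone implies (GH) and hence
hyperbolicity.

Here we determine how much growth the characterization tolerates, how large the constants
can be, and whether (GH) can be omitted. Growth is measured by the \emph{packing function}.
For $R\ge1$, let $N(R)$ be the supremum of the cardinalities of the sets $E$ such that, for
some point $a$ and some $r>0$,
\begin{equation}\label{packing}
d(a,w)\le Rr,\qquad d(w)\ge r,\qquad k(w,w')\ge1
\end{equation}
for all $w\in E$ and $w'\in E\setminus\{w\}$. Thus $N(R)$ counts Whitney balls of size at
least $r$ in a ball of radius $Rr$. Our main result is the following.

\begin{theorem}\label{main}
Let $(X,d)$ be a locally compact, non--complete length space with
\begin{equation}\label{subexp}
\liminf_{R\to\infty}\frac{\log N(R)}{R}=0 .
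\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $(X,k)$ is Gromov hyperbolic;
\item[(ii)] $X$ satisfies {\rm(GH)} and {\rm(BS)};
\item[(iii)] for each $L\ge1$, condition {\rm(BS)} holds for $L$--quasigeodesics in place
of geodesics, with a constant depending on $L$.
\end{enumerate}
If \eqref{subexp} is weakened to $N(R)<\infty$ for all $R$, then {\rm(i)} still implies
{\rm(GH)}, and {\rm(iii)} still implies {\rm(i)}.
\end{theorem}

The spaces in \cite{KLM} and \cite{GHW} have polynomial packing functions. In that case we
find the order of the constants.

\begin{theorem}\label{constants}
Let $\delta,Q\ge1$, and let $X$ be a locally compact, non--complete length space with
$N(R)\le(2R)^Q$ for all $R\ge1$. If $(X,k)$ is $\delta$--hyperbolic, then {\rm(GH)} and
{\rm(BS)} hold with the constant $e^{C\delta Q}$, where $C$ is absolute. For domains in
$\R^n$ one can take $Q=3n$.
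\end{theorem}

Both theorems are sharp.

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item[(a)] There are absolute constants $c,n_0,\delta_0>0$ such that, whenever $n\ge n_0$
and $\delta\ge\delta_0$, some bounded $\delta$--hyperbolic domain in $\R^n$ satisfies
neither {\rm(GH)} nor {\rm(BS)} with the constant $e^{c\delta n}$.
\item[(b)] Some bounded Gromov hyperbolic domain in the Hilbert space $\ell^2$ satisfies
neither {\rm(GH)} nor {\rm(BS)}.
\item[(c)] Among the locally compact, non--complete length spaces with $(X,k)$ Gromov
hyperbolic, there is one that fails {\rm(GH)}, and for each $\eta>0$ there is one with
$N(R)=O(e^{\eta R})$ that fails {\rm(BS)}.
\end{enumerate}
\end{theorem}

Geodesics need not exist in $\ell^2$. In (b), hyperbolicity therefore means \eqref{H1}
below, and the role of $[x,y]$ is taken by a curve of quasihyperbolic length at most
$k(x,y)+1$. The two conditions fail however these curves are chosen. A dimension--free
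form of (GH) is stated in \cite{GHW1} for the narrower class of coarsely quasihyperbolic
images of uniform domains. We do not use or examine that statement.

Balogh and Buckley showed that (GH) does not imply (BS), and they asked whether (BS)
implies (GH) for Euclidean domains \cite[p.~272]{BB}. It does not, so the quasigeodesics
in Theorem \ref{main}(iii) cannot be replaced by geodesics.

\begin{theorem}\label{planar}
There is a bounded domain $\Omega\subset\R^2$ that satisfies {\rm(BS)} but not {\rm(GH)}.
In particular, $(\Omega,k)$ is not Gromov hyperbolic.
\end{theorem}

This contradicts the assertion in \cite{GHW} that (BS) implies (GH). We have not tried to
locate the step of that argument which fails, and none of our proofs depends on
\cite{GHW}.

Section 2 fixes the terminology. In Section 3 we attach a binary tree to a curve, and in
Section 4 we use it to prove the main lemma. Theorems \ref{main} and \ref{constants} are
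deduced in Section 5. The examples occupy Sections 6 and 7.

\section{Definitions}

In Sections 2--5, $(X,d)$ is a locally compact, non--complete length space, and $d(z)$ is
the distance from $z$ to the boundary of $X$ in its completion. The metric $k$ is defined
as above. It is geodesic and induces the topology of $X$ \cite[2.8]{BHK}. We write $\ell$
and $\ell_k$ for length in $d$ and in $k$. Balls and distances without a subscript refer to
$d$. A curve is an \emph{$L$--quasigeodesic} if each subcurve, with end points $u,v$ say,
has $k$--length at most $Lk(u,v)+L$.

Integrating the bound $|d(z)-d(x)|\le d(x,z)$ along curves gives
\begin{equation}\label{basic}
(1-e^{-k(x,y)})\,d(x)\le d(x,y)\le\ell([x,y])\le(e^{k(x,y)}-1)\,d(x)
\end{equation}
and $d(y)\le e^{k(x,y)}d(x)$. In particular, if a curve $\alpha$ joins points $x,y$ with
$k(x,y)\ge1$, then
\begin{equation}\label{long}
d(x)\le2d(x,y)\qquad\text{and}\qquad d(w)\le3\ell(\alpha)\quad\text{for all }w\in\alpha .
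\end{equation}

By \eqref{long}, a set $E$ as in \eqref{packing} is $r/2$--separated in $d$. If $X$ is a
domain in a length space $Y$, equipped with its inner metric, then $E$ is
$r/2$--separated in $Y$ too, because a curve in $Y$ that starts at $w$ and is shorter than
$d(w)$ stays in $X$. Hence $N(R)\le(4R+1)^n\le(2R)^{3n}$ when $Y=\R^n$. Likewise
$N(R)\le(2R)^{3\log_2D}$ when each closed ball of $Y$ is covered by $D\ge2$ closed balls of
half the radius. Theorem \ref{main} therefore contains \cite[Theorem 1.2]{KLM}. It also
applies to non--doubling examples, such as domains of bounded inradius in a Cayley graph
of intermediate growth.

The \emph{Gromov product} is $(x|y)_z=\frac12(k(z,x)+k(z,y)-k(x,y))$. If $(X,k)$ is
$\delta$--hyperbolic and $\delta\ge1$, then for an absolute multiple $\Delta\ge2$ of
$\delta$ we have
\begin{gather}
(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\Delta,\label{H1}\\
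k(x',y')\le\Delta\quad\text{if }x'\in[z,x],\ y'\in[z,y],\
k(z,x')=k(z,y')\le(x|y)_z .\label{H2}
\end{gather}
Moreover, an $L$--quasigeodesic is within Hausdorff distance $C(L,\delta)$ of a geodesic
with the same end points (the Morse lemma). These facts, and the quasi--isometry invariance
of hyperbolicity, can be found in \cite[III.H.1]{BH}.

For $t>0$, let $\cG_t$ be the graph with vertex set $X$ in which distinct points are
adjacent when their $k$--distance is at most $t$. Its path metric lies between $k/t$ and
$k/t+1$, so it is hyperbolic exactly when $(X,k)$ is. We shall use two criteria for a
connected graph $\cG$.

\smallskip\noindent
\emph{Hume--Mackay} \cite[Proposition 5.1]{HM}. If $\cG$ is not hyperbolic, then it
contains arbitrarily long $18$--bi--Lipschitz embedded cycles.

\smallskip\noindent
\emph{Bowditch} \cite[Proposition 3.1]{Bo}. Suppose that to all vertices $x,y$ there
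corresponds a connected subgraph $\cL(x,y)$ containing them. Assume that $\cL(x,y)$ always
lies in the $h$--neighbourhood of $\cL(x,w)\cup\cL(w,y)$, and that it has diameter at most
$h$ when $x,y$ are equal or adjacent. Then $\cG$ is $C(h)$--hyperbolic, and $\cL(x,y)$ is
within Hausdorff distance $C(h)$ of each geodesic from $x$ to $y$.

\section{The tree of a curve}

Assume that $(X,k)$ is $\delta$--hyperbolic, and put
\[
\lambda=4\Delta,\qquad t_j=(j+1)\lambda,\qquad A=e^{2\lambda}.
\]
Fix $z\in X$ and a curve $\alpha$ whose end points $x,y$ satisfy $(x|y)_z\le\lambda$. In
this section all Gromov products are based at $z$.

We construct a binary tree of subcurves $\beta$ of $\alpha$, each with an associated point
$v_\beta\in X$, called its \emph{vertex}. The root is $\alpha$. It has generation $0$ and
vertex $z$. Suppose that $\beta$ has generation $j$ and that its end points $p,q$ satisfy
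$(p|q)\le t_j$.

If one of the end points has $k$--distance less than $t_{j+1}$ from $z$, we call $\beta$ a
\emph{leaf} and denote that end point by $p_\beta$. Otherwise the continuous function
$w\mapsto(p|w)$ on $\beta$ starts at $k(z,p)\ge t_{j+1}$ and ends at a value at most $t_j$.
The first child $\beta_0$ is the part of $\beta$ from $p$ to the first point where this
function equals $t_{j+1}$. Its vertex is the point of $[z,p]$ at $k$--distance $t_{j+1}$
from $z$. The second child $\beta_1$ and its vertex are defined in the same way, starting
from $q$. Both children have generation $j+1$.

\begin{lemma}\label{tree}
The tree is finite and has the following properties.
\begin{enumerate}
\item[(i)] If $\beta$ has generation $j$, $w_0\in\beta_0$ and $w_1\in\beta_1$, then
$(w_0|w_1)\le t_j+2\Delta$. The two children are disjoint, and the end points of $\beta$
are at $k$--distance at least $1$.
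\item[(ii)] If $v,v'$ are the vertices of a parent and its child, or the points
$v_\beta,p_\beta$ of a leaf, in either order, then $d(v')\le Ad(v)$ and $d(v,v')\le Ad(v)$.
\item[(iii)] The vertices of distinct members of the tree are at $k$--distance at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $w$ of a curve of generation $j\ge1$ has $k(z,w)\ge t_j$. As $\alpha$ is compact,
the tree is finite.

(i) Two applications of \eqref{H1} give
\[
t_j\ge(p|q)\ge\min\{(p|w_0),(w_0|w_1),(w_1|q)\}-2\Delta .
\]
The first and third terms in the minimum are at least $t_{j+1}>t_j+2\Delta$, so the bound
follows. It excludes $w_0=w_1$, since $(w_0|w_0)\ge t_{j+1}$. Finally,
$k(p,q)\ge2t_{j+1}-2t_j$.

(ii) Let $\beta$ have generation $j\ge1$. By \eqref{H2}, for each $w\in\beta$ the point of
$[z,w]$ at distance $t_j$ from $z$ is within $\Delta$ of $v_\beta$. Hence
$k(v,v')\le\lambda+\Delta$. At the root we have $k(v,v')\le2\lambda$ directly. Now use
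\eqref{basic}.

(iii) For different generations, the distances from $z$ differ by at least $\lambda$. Let
$v\in[z,p]$ and $v'\in[z,p']$ be the vertices of two curves of generation $j$, where $p,p'$
are end points of these curves. By (i), applied to the last common ancestor,
$(p|p')\le t_{j-1}+2\Delta$. The triangle inequality along $p,v,v',p'$ yields
$k(v,v')\ge2t_j-2(p|p')\ge\lambda$.
\end{proof}

Descend from the root by choosing either child with probability $1/2$, until a leaf $\beta$
is reached. This defines a random point $p=p_\beta\in\alpha$ and, after fixing one geodesic
for each leaf, a random geodesic $[z,p]$. It takes the place of the Frostman measure in
\cite{KL,KLM}.

\begin{lemma}\label{frostman}
For each $w\in X$, the probability that $[z,p]$ meets $B_k(w,1)$ is at most
$8\cdot2^{-k(z,w)/\lambda}$.
\end{lemma}

\begin{proof}
Let $\beta$, of generation $i$, be the last common ancestor of the leaves whose geodesics
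meet the ball. The probability is at most $2^{-i}$. If $\beta$ is a leaf, then
$k(z,w)\le t_{i+1}+1$. If not, two of these leaves have their points $p,p'$ in different
children of $\beta$. Both $[z,p]$ and $[z,p']$ meet $B_k(w,1)$, so
$k(z,w)-2\le(p|p')\le t_i+2\Delta$. In either case $k(z,w)\le(i+3)\lambda$.
\end{proof}

\section{The main lemma}

\begin{lemma}\label{mainlemma}
Let $(X,k)$ be $\delta$--hyperbolic, $\delta\ge1$, and let $\alpha$ be a curve from $x$ to
$y$ with $(x|y)_z\le\lambda$.
\begin{enumerate}
\item[(a)] If \eqref{subexp} holds, then $\dist(z,\alpha)\le Md(z)$.
\item[(b)] If $N$ is finite and $k(x,y)\ge1$, then $d(z)\le M\ell(\alpha)$.
\end{enumerate}
Here $M$ depends only on $\delta$ and the function $N$. If $N(R)\le(2R)^Q$ for all
$R\ge 1$, where $Q\ge1$, one can take $M=e^{C\delta Q}$ with $C$ absolute.
\end{lemma}

\begin{proof}
We use the tree of Section 3, and identify its members with their vertices.

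\emph{Proof of} (a). By \eqref{subexp} and the monotonicity of $N$, there is an integer
$J\ge1$ with $N(4AJ)<2^J$. For a vertex $v$, let $\mu(v)$ be the maximum of $d(\cdot)$ over
$v$ and its descendants in the next $J$ generations. If one of these is a leaf, then
$\dist(v,\alpha)\le(J+1)A\mu(v)$ by Lemma \ref{tree}(ii).

Otherwise $v$ has $2^J$ descendants $w$ exactly $J$ generations below it, and each has
$d(v,w)\le JA\mu(v)$. We claim that one of them satisfies $\mu(w)\le\mu(v)/2$. If not, then
for each $w$ choose $w'$, equal to $w$ or at most $J$ generations below it, with
$d(w')>\mu(v)/2$ and of least possible generation. All vertices preceding $w'$ on the path
from $v$ have $d(\cdot)\le\mu(v)$, so $d(v,w')\le2JA\mu(v)$. By Lemma \ref{tree}(iii), the
$2^J$ points $w'$ satisfy \eqref{packing} with $r=\mu(v)/2$ and $R=4AJ$. This contradicts
the choice of $J$.

Start at $z$ and repeat this step until the first alternative occurs. Since $\mu$ is at
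least halved each time,
\[
\dist(z,\alpha)\le2(J+1)A\mu(z)\le2(J+1)A^{J+1}d(z).
\]

\emph{Proof of} (b). We may assume that $\alpha$ is rectifiable. If it is a leaf, then
$d(z)\le3A\ell(\alpha)$ by \eqref{long}. Otherwise let $\beta^*$ maximize
$d(v_\beta)/\ell(\beta)$ among the non--leaves, and call the maximum $\Theta$. Choose $J$
with
\begin{equation}\label{J}
2^J>(2J+4)N(5A^2).
\end{equation}
It suffices to show that $\Theta\le A^{2J+2}$. Suppose the contrary, and rescale $d$ so
that $d(v_{\beta^*})=1$ and $\ell(\beta^*)=1/\Theta$. There is no leaf $\beta$ within $J$
generations below $\beta^*$, for by \eqref{long} it would give
$1\le A^{J+1}d(p_\beta)\le3A^{J+1}/\Theta<1$.

Take one of the $2^J$ curves that lie $J$ generations below $\beta^*$, and descend from it
by always choosing the shorter child. Let $v_0,\dots,v_n$ be the vertices obtained, the
last one being a leaf. The $i$th curve has length at most $2^{-i}/\Theta$. Maximality of
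$\Theta$ gives $d(v_i)\le2^{-i}$ for $i<n$, and so $d(v_i)\le2A\,2^{-i}$ for all $i\le n$.
Let $u=v_i$ maximize $2^{i/2}d(v_i)$. Then
\[
A^{-J}\le d(v_0)\le2^{i/2}d(u)\le(2A\,d(u))^{1/2},
\]
whence $A^{-2J-2}\le d(u)\le A^2$. Moreover,
\[
\dist(u,\beta^*)\le A\sum_{l=i}^nd(v_l)\le A\,d(u)\sum_{l\ge0}2^{-l/2}\le4A\,d(u).
\]
Fix $a\in\beta^*$. As $\ell(\beta^*)\le d(u)$, we obtain $d(a,u)\le5A\,d(u)$.

This produces $2^J$ distinct vertices $u$. For each integer $l$, at most $N(5A^2)$ of them
satisfy $A^l\le d(u)\le A^{l+1}$, and $2J+4$ values of $l$ cover them all. This contradicts
\eqref{J}.

\emph{The polynomial case.} Fix $a\in X$, and set
\[
f(w)=d(a,w)+d(w),\qquad\varphi(w)=d(w)/f(w)\in(0,1].
\]
Along a geodesic parametrized by $k$--length, $|(\log f)'|\le2\varphi\le 2$ almost
everywhere. For the random point $p$ of Section 3 we thus have
\begin{equation}\label{var}
\Bigl|\log\frac{f(p)}{f(z)}\Bigr|\le2\int_0^1\sum_{j\ge0}\ell_k([z,p]\cap S_{j,t})\,dt,
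\end{equation}
where $S_{j,t}=\{w: j\lambda\le k(z,w)<(j+1)\lambda,\ \varphi(w)>t\}$.

On $S_{j,t}$ we have $|\log f-\log f(z)|\le2(j+1)\lambda$, so at most $5(j+1)\lambda$ of
the layers $\{e^i\le f<e^{i+1}\}$ meet this set. A point $w\in S_{j,t}$ in the $i$th layer
has $d(a,w)\le e^{i+1}$ and $d(w)\ge te^i$. Hence $S_{j,t}$ is covered by at most
$5(j+1)\lambda N(e/t)$ balls $B_k(w,1)$ centred in it. A geodesic meets each ball in a set
of $k$--length at most $2$. By Lemma \ref{frostman},
\[
\mathbb E\,\ell_k([z,p]\cap S_{j,t})\le\lambda\min\{1,\,80(j+1)2^{-j}N(e/t)\}.
\]
The sum over $j$ is at most $C\lambda(1+\log N(e/t))\le C\lambda Q\log(2e/t)$, which is
integrable in $t$. So the expectation of \eqref{var} is at most $C\delta Q$, and some
$p\in\alpha$ satisfies
\[
e^{-C\delta Q}\le f(p)/f(z)\le e^{C\delta Q}.
\]
The choice $a=z$ gives $d(z,p)\le e^{C\delta Q}d(z)$. If $k(x,y)\ge1$, the choice $a=x$ and
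\eqref{long} give $d(z)\le f(z)\le4e^{C\delta Q}\ell(\alpha)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{constants}}

\emph{Hyperbolicity implies} (BS). If $z\in[x,y]$, then $(x|y)_z=0$. Lemma
\ref{mainlemma}(a) gives (BS) with $C_{\rm bs}=2M$.

\medskip
\emph{Hyperbolicity implies} (GH). Let $\gamma\colon[0,T]\to X$ be a geodesic from $x$ to
$y$, parametrized by $k$--length, and let $\alpha$ be a curve from $x$ to $y$. If
$T\le2\lambda$, then $\ell(\gamma)\le e^Td(x,y)\le A\ell(\alpha)$ by \eqref{basic}.

Otherwise choose $0=s_0<\dots<s_n=T$ with gaps between $2\lambda$ and $4\lambda$. The
function $\pi(w)=(w|y)_x$ is $1$--Lipschitz in $k$, with $\pi(x)=0$ and $\pi(y)=T$. Let
$p_i$ be the first point of $\alpha$ with $\pi(p_i)=s_i$, and let $\alpha_i$ be the
subcurve from $p_{i-1}$ to $p_i$. The $\alpha_i$ are consecutive, and
$k(p_{i-1},p_i)\ge2\lambda$.

Put $s=(s_{i-1}+s_i)/2$ and $z=\gamma(s)$. The identity
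\[
(w|y)_z-(w|x)_z=\pi(w)-s
\]
shows that $(x|p_{i-1})_z\ge\lambda$ and $(p_i|y)_z\ge\lambda$. Since $(x|y)_z=0$, two
applications of \eqref{H1} give $(p_{i-1}|p_i)_z\le2\Delta$. By \eqref{basic} and Lemma
\ref{mainlemma}(b),
\[
\ell(\gamma|_{[s_{i-1},s_i]})\le2A\,d(z)\le2AM\ell(\alpha_i).
\]
Summing over $i$ gives (GH) with $C_{\rm gh}=2AM$.

This proves Theorem \ref{constants} and the implication (i)$\Rightarrow$(ii) of Theorem
\ref{main}. For (GH), only the finiteness of $N$ was needed. The implication
(ii)$\Rightarrow$(i) is the theorem of Balogh and Buckley quoted in Section 1.

\medskip
(i)$\Rightarrow$(iii). By the Morse lemma, a point $z$ of an $L$--quasigeodesic from $x$ to
$y$ is within $k$--distance $C=C(L,\delta)$ of some $z'\in[x,y]$. By \eqref{basic},
$B(z',C_{\rm bs}d(z'))\subset B(z,e^C(1+C_{\rm bs})d(z))$.

\medskip
(iii)$\Rightarrow$(i), \emph{for finite $N$}. Suppose that $(X,k)$ is not hyperbolic. Apply
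the criterion of Hume and Mackay to $\cG_1$, and join consecutive vertices of the cycles by
geodesics. For arbitrarily large $n$ we obtain a closed curve
$Z\colon\R/n\mathbb Z\to X$ that is $1$--Lipschitz in $k$ and satisfies
\[
k(Z(s),Z(t))\ge|s-t|/18-3,
\]
where $|s-t|$ is the cyclic distance. For $0<\eta\le1/2$, an arc of parameter length at
most $(1-\eta)n$ is a $54/\eta$--quasigeodesic. Let $C_\eta$ be the corresponding constant
in (iii). Comparing such an arc with its complement, we see that
\begin{equation}\label{arcs}
\text{every arc of parameter length $\eta n$ meets $B(w,C_\eta d(w))$, for all $w\in Z$.}
\end{equation}

We may assume that $z=Z(0)$ minimizes $d(\cdot)$ on $Z$. Write $K=C_{1/2}$. By
\eqref{arcs}, after reversing $Z$ if necessary, $d(z,Z(t))<Kd(z)$ for some
$t\in[n/4,n/2]$. Compare the quasigeodesic $Z|_{[0,t]}$ with a curve of length less than
$Kd(z)$ that has the same end points. This shows that $d(z,w)\le2Kd(w)$ for all
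$w\in Z([0,t])$.

The points $Z(72i)$, $0\le i\le n/288$, are $1$--separated in $k$. For each integer
$l\ge0$, at most $N(2eK)$ of them satisfy $e^l\le d(\cdot)/d(z)<e^{l+1}$. With
$\eta=1/(288N(2eK))$, one of them, say $w$, therefore has $d(w)\ge e^{\eta n-1}d(z)$. On
the arc of parameter length $\eta n$ centred at $w$ we have
$d(\cdot)\ge e^{\eta n/2-1}d(z)$. By \eqref{arcs}, the same arc contains a point with
$d(\cdot)\le(1+C_\eta)d(z)$. This is impossible for large $n$. \qed

\section{Proof of Theorem \ref{sharp}}

We first describe how to thicken a graph into a domain. Let $H$ be a real Hilbert space,
possibly finite dimensional, and let $0<\epsilon\le1/2$. Let $\Gamma$ be a connected graph,
with path metric $d_\Gamma$, whose vertices are points of $H\setminus\{0\}$. Choose radii
$r_v\ge\epsilon|v|$. For an edge $e=uv$, let $K_e$ be the convex hull of the open balls
$B(u,r_u)$ and $B(v,r_v)$. We call $\Omega=\bigcup_eK_e$ an \emph{$\epsilon$--graph domain}
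if
\begin{enumerate}
\item[(G1)] $\epsilon|v|\le|x|\le|v|/\epsilon$ whenever $x\in K_e$ and $v$ is a vertex of
$e$;
\item[(G2)] $|x-y|>\epsilon|x|$ whenever $x\in K_e$, $y\in K_{e'}$, and $e,e'$ have no
common vertex.
\end{enumerate}
From now on $C$ denotes constants that depend only on $\epsilon$. In the examples
$\epsilon$ is absolute.

Put $U_v=\bigcup_{e\ni v}K_e$. For $x\in\Omega$ choose a vertex $v(x)$ with
$x\in U_{v(x)}$, taking $v(x)=x$ if $x$ is a vertex. Let $x_t=(1-t)x+tv(x)$ for
$0\le t\le1$. By convexity $d(x_t)\ge tr_{v(x)}$, so $d(x_t)$ is comparable to
$d(x)+t|x|$. Hence
\begin{equation}\label{ray}
k(x_s,x_t)\le C\log\frac{d(x)+t|x|}{d(x)+s|x|},\qquad s\le t .
\end{equation}
The same holds when $x$ is moved towards any other vertex $v$ with $x\in U_v$.

Let $\sigma$ be the path metric in $\Omega$ with density $1/|x|$. Since $0\notin\Omega$, we
have $\bigl|\log(|x|/|y|)\bigr|\le\sigma(x,y)\le k(x,y)$. By (G2), points with
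$|x-y|\le\epsilon|x|$ lie in a common set $U_v$. Together with \eqref{ray} this gives
\begin{equation}\label{graph}
C^{-1}k(v(x),v(y))\le d_\Gamma(v(x),v(y))\le C\sigma(x,y)+C .
\end{equation}
We also have
\begin{equation}\label{close}
k(x_s,y_s)\le C\qquad\text{if }\sigma(x,y)\le s\le1 .
\end{equation}
Indeed, the points $a=x_s$ and $b=y_s$ satisfy $|a-b|\le Cs|a|$ and $d(a),d(b)\ge s|a|/C$.
If $|a-b|>\epsilon|a|$, then $s\ge1/C$, and \eqref{close} follows from \eqref{ray} and
\eqref{graph}. Otherwise $a,b$ lie in some $U_v$. Move both towards $v$ by the fraction
$\min\{1,C's\}$ of the way, with $C'=C'(\epsilon)$ large. By \eqref{ray} this costs a
bounded $k$--length. The new points either coincide or are closer to each other than half
their distance to the boundary. This proves \eqref{close}.

Set $s(x,y)=\min\{1,\sigma(x,y)\}$. Let $\cL(x,y)$ consist of the points $x_t$ and $y_t$
with $0\le t\le s(x,y)$ and, if $s(x,y)=1$, also of the vertices of a geodesic of $\Gamma$
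from $v(x)$ to $v(y)$.

\begin{lemma}\label{tubes}
If $\Gamma$ is $\tau$--hyperbolic, $\tau\ge1$, then $(\Omega,k)$ is $C\tau$--hyperbolic.
Every curve from $x$ to $y$ of $k$--length at most $k(x,y)+1$ is within Hausdorff
$k$--distance $C\tau$ of $\cL(x,y)$.
\end{lemma}

\begin{proof}
We apply Bowditch's criterion to $\cG_{C\tau}$. By \eqref{graph} and \eqref{close}, the
sets $\cL(x,y)$ span connected subgraphs when $C$ is large. Write $s=s(x,y)$.

A curve from $x$ to $y$ has length at least $(1-e^{-s})|x|\ge s|x|/2$. Hence
$k(x,y)\ge\log(1+s|x|/(2d(x)))$, and likewise with $y$ in place of $x$. By \eqref{ray} and
\eqref{graph}, the $k$--diameter of $\cL(x,y)$ is at most $Ck(x,y)+C$.

Next let $w\in\Omega$, $s_1=s(x,w)$ and $s_2=s(w,y)$, so that $s\le s_1+s_2$. For $t\le s$,
the point $x_t$ is within $k$--distance $C$ of $x_{t/2}$. If $t/2\le s_1$, the latter point
lies in $\cL(x,w)$. Otherwise $s_1<t/2\le s_2$, and by \eqref{close} it is within $C$ of
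$w_{t/2}\in\cL(w,y)$. The points $y_t$ are handled in the same way.

Finally, let $s=1$ and let $u$ be a vertex of the geodesic in $\cL(x,y)$. Then $u$ is
within $k$--distance $C\tau$ of one of the other sides of the triangle $v(x),v(w),v(y)$ in
$\Gamma$, say the one from $v(x)$ to $v(w)$. If $s_1=1$, the vertices of that side belong
to $\cL(x,w)$. If $s_1<1$, the side has bounded length, so $u$ is within $C\tau$ of the
point $x_1=v(x)$, which was treated above.

The criterion thus applies with $h=h(\epsilon)$. The curves in the statement are uniform
quasigeodesics in $\cG_{C\tau}$, so the Morse lemma completes the proof.
\end{proof}

For $1\le m\le\infty$, let $\Gamma_m$ be the usual dyadic model of a piece of the
hyperbolic plane. Its vertices are the pairs of integers $(j,i)$ with $0\le j\le m$ and
$0\le i<2^j$. Vertical edges join $(j,i)$ to $(j+1,2i)$ and $(j+1,2i+1)$, and horizontal
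edges join $(j,i)$ to $(j,i+1)$. The map $(j,i)\mapsto(i2^{-j},2^{-j})$ is a
quasi--isometric embedding into the upper half--plane, with absolute constants. So these
graphs are uniformly hyperbolic, and
\begin{equation}\label{top}
\text{geodesics from $(j+l,0)$ to $(j+l,2^l-1)$ pass within distance $C$ of $(j,0)$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(a)} and {\rm(b)}]
Let $\tau\ge4$ be even, and let $\Gamma$ arise from $\Gamma_m$ by dividing each edge into
$\tau$ edges. Take integers $b(j)\le0$ with $|b(j+1)-b(j)|=1$. Define a height $h$ on the
vertices of $\Gamma$ as follows. It equals $\tau b(j)$ at $(j,i)$ and is linear along the
vertical edges of $\Gamma_m$. Along each horizontal edge it decreases by $\tau/2$ in unit
steps and then increases again.

Place the vertex $u$ at $2^{h(u)}\theta_u$, where the $\theta_u$ are unit vectors with
\[
|\langle\theta_u,\theta_{u'}\rangle|\le1/100\qquad\text{if }u\ne u'\text{ and }
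|h(u)-h(u')|\le4,
\]
and take $r_u=|u|/100$. A point $x\in K_{uv}$ has the form $a\theta_u+a'\theta_v+\xi$, with
$a,a'\ge0$, with $a+a'$ between $|u|$ and $|v|$, and with $|\xi|<(a+a')/100$. Hence
$|v|/3\le|x|\le3|v|$. Let $x,y$ belong to edges without a common vertex. If
$|x-y|\le|x|/2$, the four heights differ by at most $4$, and almost orthogonality gives
$|x-y|>|x|/3$. We thus have a bounded $\epsilon$--graph domain $\Omega$ with
$\epsilon=1/100$. It is $C\tau$--hyperbolic by Lemma \ref{tubes}.

Suppose that $b(j)=0$, and that $b$ decreases on $[j,j+l]$ and increases on $[j+l,j+2l]$.
We show that both constants exceed $2^{\tau l/2}$ if $l$ is larger than an absolute
constant $l_0$. By \eqref{graph}, the pairs of points used below then have $\sigma\ge1$.

First consider $(j+l,0)$ and $(j+l,2^l-1)$, which have norm $2^{-\tau l}$. By \eqref{top}
and Lemma \ref{tubes}, a geodesic between them contains a point of norm at least
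$e^{-C\tau}$. The horizontal path between them has length at most $C2^l2^{-\tau l}$. This
gives the claim for $C_{\rm gh}$.

Next consider $(j+2l,0)$ and $(j+2l,2^l-1)$. A geodesic between them contains a point $z$
within $k$--distance $C\tau$ of $(j+l,0)$, so $d(z)\le|z|\le e^{C\tau}2^{-\tau l}$. On the
horizontal path between them the norm is at least $2^{-\tau/2}/3$. This gives the claim for
$C_{\rm bs}$.

For (a), take $m=2l$ and $b(j)=-\min\{j,m-j\}$. At most $6\cdot2^m$ vertices have any given
height. Using a separate set of vectors for each residue of $h$ modulo $5$, we need only
$2^{m+5}$ unit vectors with mutual inner products at most $1/100$ in absolute value. Two
independent random unit vectors in $\R^n$ violate this bound with probability at most
$2e^{-n/20000}$. For large $n$ we can therefore take $l\ge cn$ with $c>0$ absolute. It
remains to choose $\tau$ to be the largest even integer with $C\tau\le\delta$.

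For (b), take $m=\infty$ and $\tau=4$, let the $\theta_u$ be orthonormal in $\ell^2$, and
put $b(j)=-\dist(j,\{2i^2:i\ge0\})$. Then $l$ can be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(c)}]
Give length $4^{-j}$ to the edges of $\Gamma_\infty$ in row $j$ and between rows $j$ and
$j+1$. Attach to each vertex $(j,i)$ a segment of length $4^{-j}$ with its free end
removed. In the resulting space $X$, the function $d(\cdot)$ is comparable to $4^{-j}$ on
the edges just named. So $(X,k)$ is bi--Lipschitz to $\Gamma_\infty$ with a ray attached at
each vertex, and it is hyperbolic. By \eqref{top} and the Morse lemma, the geodesics
joining the ends of row $j$ pass within a bounded $k$--distance of $(0,0)$. Their lengths
are thus bounded below for large $j$. The row itself has length at most $2^{-j}$, so (GH)
fails. For the failure of the Gehring--Hayman inequality under rapidly decaying conformal
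factors, compare \cite{RSZ}.

Next give all edges of $\Gamma_\infty$ the integer length $\tau$, divide them into unit
edges, and attach to every vertex a unit segment with its free end removed. Now
$1\le d(\cdot)\le3/2$ on the graph, and $(X,k)$ is hyperbolic for the same reason. The
geodesics joining the ends of row $j$ pass within a bounded distance of $(0,0)$, whereas
the row has distance $j\tau$ from that point. So (BS) fails.

In \eqref{packing} we must have $r\le3/2$. Since $\Gamma_\infty$ has degree at most $5$, a
ball of radius $2R$ meets at most $C(\tau)5^{2R/\tau}$ unit segments. Each of them contains
at most $4R+1$ points of $E$, because $E$ is $r/2$--separated and has diameter at most
$2Rr$. Thus $N(R)=O(e^{\eta R})$ if $\tau$ is large.
\end{proof}

\section{Proof of Theorem \ref{planar}}

The domain consists of two thin sectors with a common tip at $0$, joined by a sequence of
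arches. Each arch is made as long, in the metric $k$, as the route between its feet over
the largest arch. Geodesics then gain nothing by descending towards $0$, although short
curves do.

\subsection*{Construction}
Identify $\R^2$ with $\mathbb C$, and write $x^*=-\bar x$ and $\omega=e^{i\pi/4}$. Let
$j_0=m_0=0$. For $n\ge1$ let $j_n=2^nJ$, and let $m_n$ be integers with
\begin{equation}\label{adm}
m_*\le m_n\le j_n/3 .
\end{equation}
The large integers $m_*$ and $J$ will be fixed below. Put $q_n=2^{-j_n}$ and
$g_n=i2^{m_n}q_n$. The graph $\Gamma$ is the union of the \emph{spine} $1,1/2,1/4,\dots$,
the \emph{half--arches}
\[
q_n,\ \omega q_n,\ 2\omega q_n,\ 4\omega q_n,\ \dots,\ 2^{m_n}\omega q_n,\ g_n
\qquad(n\ge0),
\]
and the images of these paths under $x\mapsto x^*$. Take $r_v=|v|/100$ for real $v$, and
$r_v=|v|/400$ otherwise. By \eqref{adm}, different arches lie in well separated annuli. We
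obtain a bounded $\epsilon$--graph domain $\Omega$ with $\epsilon=1/400$, and its thinness
gives $d(x)\le|x|/10$. The constants below are independent of $J$ and of the $m_n$.

Delete the edges contained in $\{3\pi/4\le\arg x\le\pi\}$. What remains is a tree $T$, with
graph domain $\Omega_T\subset\Omega$. In the sector $S=\{|\arg x|\le0.6\pi\}$ the two
domains coincide, and so do their boundary distances. Hence a geodesic of $\Omega$
contained in $S$ is a geodesic of $\Omega_T$.

Let $\Omega^+=\Omega\cap\{\operatorname{Re}x\ge0\}$. We \emph{fold} a curve into $\Omega^+$
by applying $x\mapsto x^*$ in the left half--plane. This preserves moduli and $k$--length.
So any two points of $\Omega^+$ are joined by a geodesic in $\Omega^+$, and Lemma
\ref{tubes} for $\Omega_T$, with $\tau=1$, applies to it.

For $x\in\Omega^+$ choose $v(x)\in\Omega^+$. For $x$ on the imaginary axis we can take
$v(x)$ among the $g_n$. Let $P(x,y)$ be the path in $T$ from $v(x)$ to $v(y)$, and let
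$b(x,y)$ be the least modulus of its vertices. For $x,y\in\Omega^+$ we have:
\begin{enumerate}
\item[(T1)] On a geodesic in $\Omega^+$ from $x$ to $y$, the modulus is at least
$b(x,y)/C$.
\item[(T2)] Every curve in $\Omega^+$ from $x$ to $y$ contains a point of modulus at most
$Cb(x,y)$.
\item[(T3)] If $u$ is a vertex of $P(x,y)$, then $k(x,y)\ge k(x,u)+k(u,y)-C$, provided that
$\sigma(x,y)\ge1$ in $\Omega_T$ or that one of $x,y$ is a vertex.
\end{enumerate}
Statement (T1), and (T3) for $\sigma\ge1$, follow from Lemma \ref{tubes}. In the remaining
case of (T3), $u$ is within a bounded $k$--distance of the end point that is a vertex.
Statement (T2) holds because, by (G2), the curve meets $U_u$ for each vertex $u$ of
$P(x,y)$.

We now choose the $m_n$. Let $\kappa_n=k(q_n,g_0)$. Comparing with $\sigma$, and
integrating along the spine, we get
\[
j_n\log2\le\kappa_n\le100j_n\log2+C .
\]
By Lemma \ref{tubes} and \eqref{graph}, a geodesic in $\Omega^+$ from $q_n$ to $g_0$ stays
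within a bounded number of edges of $P(q_n,g_0)$. If $m_*$ is a large absolute constant,
neither the domain nor $d(\cdot)$ depends on the sequence $(m_l)$ in that region. Hence
$\kappa_n$ is the same for all sequences satisfying \eqref{adm}, and we may define
\[
m_n=\lfloor\kappa_n/(400\log2)\rfloor,\qquad n\ge1 .
\]
Then $j_n/400-1\le m_n\le j_n/4+C$, so \eqref{adm} holds if $J$ is large.

Apart from its end pieces, the $n$th half--arch of $\Omega$ is part of a sector in which
$d(x)\le|x|/400$, with equality on the axis. Thus
$k(q_n,g_n)=400m_n\log2+O(1)=\kappa_n+O(1)$. For $l<n$, the vertex $q_l$ lies on both
$P(q_n,g_l)$ and $P(q_n,g_0)$. So (T3) yields
\begin{equation}\label{balance}
|k(q_n,g_l)-\kappa_n|\le C\qquad\text{for all }0\le l\le n .
\end{equation}

\subsection*{Geodesics do not descend}
We claim that for a geodesic $\gamma$ and a curve $\alpha$ in $\Omega$ with the same end
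points $x,y$,
\begin{equation}\label{descend}
t:=\min_{w\in\alpha}|w|\le Cs,\qquad\text{where }s:=\min_{w\in\gamma}|w| .
\end{equation}
By symmetry assume $x\in\Omega^+$. If $y\in\Omega^+$, fold both curves and apply (T1) and
(T2).

Otherwise $\gamma$ meets the imaginary axis at a point $g$ with $v(g)=g_m$, and $\alpha$
meets it at a point $g'$ with $v(g')=g_l$. After folding, (T2) shows that $b(x,g_l)$ and
$b(y^*,g_l)$ are at least $t/C$. By (T1),
\[
Cs\ge\min\{b(x,g_m),b(y^*,g_m)\}\ge\min\{t/C,\,b(g_l,g_m)\}.
\]
Suppose that $t/s$ is large. Then $b(g_l,g_m)\le Cs<t/C$. It follows that $l\ne m$, and
that $b(g_l,g_m)=q_n$ with $n=\max\{l,m\}$.

Let $p$ be the vertex common to $P(x,g_l)$, $P(x,g_m)$ and $P(g_l,g_m)$. All vertices
between $g_l$ and $p$ have modulus at least $t/C>q_n$. Thus $g_l,p,q_n,g_m$ occur in this
order on $P(g_l,g_m)$, and $k(p,q_n)\ge\log(t/s)-C$. The path $P(x,g)$ contains $p$ and
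$q_n$ and is therefore long, so $\sigma(x,g)\ge1$ by \eqref{graph}. Repeated use of (T3)
gives
\begin{align*}
k(x,g)&\ge k(x,p)+k(p,q_n)+k(q_n,g_m)-C,\\
k(x,g_l)&\le k(x,p)+k(p,g_l)\le k(x,p)+k(q_n,g_l)-k(p,q_n)+C .
\end{align*}
By \eqref{balance}, $k(x,g)-k(x,g_l)\ge2\log(t/s)-C$. The same estimate holds with $y^*$ in
place of $x$. On the other hand,
\[
k(x,g)+k(y^*,g)=k(x,y)\le k(x,g_l)+k(y^*,g_l).
\]
Hence $t/s\le C$, which proves \eqref{descend}.

\subsection*{Ball separation holds}
The inner metric of $\Omega$ satisfies
\begin{equation}\label{inner}
d_\Omega(w,w')\le C(|w|+|w'|).
\end{equation}
To see this, move from each point to a vertex and then down along the graph towards $0$.
The lengths of the edges used form geometric series. If necessary, change sides through the
$n$th arch, whose length is at most $C|g_n|$ and tends to $0$.

Let $z$ lie on a geodesic $\gamma$ from $x$ to $y$. We show that
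\begin{equation}\label{cigar}
\min\{d_\Omega(z,x),\,d_\Omega(z,y),\,|z|\}\le Cd(z).
\end{equation}
By symmetry assume $z\in\Omega^+$. Let $[x',y']$ be the maximal subarc of $\gamma$ that
contains $z$ and lies in the closed disc of radius $|z|/10$ about $z$. This disc is in $S$,
so $[x',y']$ is a geodesic of $\Omega_T$. In $\Omega_T$, each $w\in\cL(x',y')$ either is a
vertex, and then $|w|\le Cd(w)$, or is joined to $x'$ or $y'$ by a segment of length at
most $Cd(w)$. By Lemma \ref{tubes} and \eqref{basic}, we get \eqref{cigar} with $x',y'$ in
place of $x,y$. Since $x'=x$ or $|z-x'|=|z|/10$, and similarly for $y'$, \eqref{cigar}
follows.

Now let $\alpha$ join $x$ to $y$. If the minimum in \eqref{cigar} is one of the first two
terms, then an end point of $\alpha$ is within inner distance $Cd(z)$ of $z$. Otherwise
\eqref{descend} provides $w\in\alpha$ with $|w|\le C|z|$, and \eqref{inner} gives
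$d_\Omega(z,w)\le C|z|\le Cd(z)$. This proves (BS).

\subsection*{The Gehring--Hayman condition fails}
By \eqref{inner}, $d_\Omega(q_n,-q_n)\le Cq_n$. On the $n$th arch the modulus is at least
$q_n/2$. So by \eqref{descend}, the modulus is at least $q_n/C$ on any geodesic from $q_n$
to $-q_n$. For $l>n$ we have $|g_l|\le q_n^{4/3}$ by \eqref{adm}. Hence, for large $n$, the
geodesic crosses the imaginary axis near some $g_l$ with $l\le n$. Its length is then at
least $|g_n|=2^{m_n}q_n$. As $m_n\to\infty$, (GH) fails. By Theorem \ref{known},
$(\Omega,k)$ is not Gromov hyperbolic. \qed

\end{document}
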